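\documentclass[reqno]{amsbook}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\sVect}{\mathrm{sVect}}
\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}

\title{On operads, props and the Nullstellensatz}
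\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Nullstellensatz for operads in characteristic zero: every prime ideal in the prop of an operad is the ideal of all equations satisfied by a single superalgebra over a field. More generally, we show that the Nullstellensatz holds over a prop if and only if the prop has finite Schmidt rank. This extends Deligne's existence theorem for super fibre functors beyond moderate growth, to fibre functors with infinite-dimensional values.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

\subsection*{Operadic varieties}
In 2-algebraic geometry the role of commutative rings is played by symmetric 2-rigs, that is, by presentable symmetric monoidal closed categories~\cite{CJF}. Gambino and Joyal~\cite{GJ} proposed to regard the category of algebras of an operad as a variety in this geometry, and proved that operads and their bimodules form a cartesian closed bicategory. Anel, Fiore and Gambino~\cite{AFG} have since identified the coordinate 2-rig of an operad $A$. It is the category of presheaves on the prop $\Env(A)$ generated by $A$, and the morphisms between such 2-rigs are exactly the operad bimodules. In classical algebraic geometry, coordinate rings are tied to points by Hilbert's Nullstellensatz. The purpose of this paper is to establish its counterpart for operads, and to determine how far it extends beyond them.

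An equation on the variety of a linear operad $A$ is a morphism of $\Env(A)$ that is required to vanish. An equation with one output is a polynomial identity, and the consequences of such equations can be read off from free algebras. In general an equation has several outputs, as in
\[
\sum_{\sigma \in \Sigma_n} \mathrm{sgn}(\sigma)\, x_{\sigma 1} \ot \cdots \ot x_{\sigma n} = 0 \, , \qquad
([x,y] z) \ot w = z \ot ([x,y] w) \, .
\]
For an ordinary algebra, the first equation says that the dimension is less than $n$, and the second that commutators act as scalars. For matrix algebras, equations of this kind are studied in~\cite{HP}. Their solutions are not closed under products, and so there are no free algebras to appeal to. A universal solution exists in an abstract 2-rig, and the problem is whether vector spaces are able to see it.

For a general prop they are not. For instance, a dualizable object of dimension $1/2$ exists in Deligne's category $\mathrm{Rep}(GL_{1/2})$~\cite{D07}, but in no category of super vector spaces of characteristic zero. The known positive results are of two kinds. Deligne~\cite{D02} proved that a symmetric tensor category of characteristic zero has a fibre functor to super vector spaces if each of its objects is killed by a Schur functor, a condition equivalent to moderate growth, and O'Sullivan~\cite{OS} extended this to rigid categories that are not abelian. Snowden~\cite{Sn} proved that super vector spaces distinguish the prime ideals of a twisted commutative algebra; in our language, this concerns equations between operations with no outputs. Neither result covers operads, whose props are not rigid and grow at least factorially. For geometric points of rigid tensor triangulated categories, see~\cite{BHR}.

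\subsection*{Main results}
We work over the rational numbers. The condition that governs the problem concerns morphisms rather than objects. Consider an operation
\[
f \co X_1 \ot \cdots \ot X_m \to Y \ot Z \, ,
\]
where the $X_i$ are sorts. In vector spaces, each value $f(x_1, \ldots, x_m)$ is a matrix, and one can ask that its rank be bounded independently of the $x_i$. This can be expressed inside any prop by means of the actions of the symmetric groups (Definition~\ref{def:schmidt}), and we then say that $f$ has \emph{finite Schmidt rank}.

Our first main result (Theorem~\ref{thm:main}) is that the Nullstellensatz holds over a prop $\cP$ if and only if all its operations have finite Schmidt rank. Here the Nullstellensatz is a statement about the props obtained from $\cP$ by adjoining variables and imposing equations, just as Hilbert's theorem is a statement about quotients of polynomial rings. Its weak form says that every such prop that is not zero has a superalgebra over a field. Its strong form says that every such prop without zero divisors has a faithful one. We show that the two forms are equivalent.

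The prop of an operad always has finite Schmidt rank, and so we obtain the Nullstellensatz for operads (Theorem~\ref{thm:operads}). Every prime ideal of $\Env(A)$ is the ideal of equations of an $A$-superalgebra, and an equation $f$ holds in all the superalgebras that satisfy an ideal $\fa$ if and only if $f^{\ot n} \in \fa$ for some $n$. No finiteness assumption is made on $A$ or on $\fa$. This property singles out the operadic setting: the Nullstellensatz holds over a free prop exactly when no generator has more than one output (Proposition~\ref{thm:signature}).

Our second main result (Theorem~\ref{thm:fibre}) is that a prop has a faithful fibre functor to super vector spaces, of arbitrary dimension, under which all operations have bounded rank, if and only if it has no zero divisors and has finite Schmidt rank. The existence of Deligne's fibre functor over an extension field is a special case.

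The proof resembles Henkin's proof of the completeness theorem. We adjoin vectors and covectors until every nonzero morphism has a nonzero matrix coefficient. At each step one of the two parities is available, by an elementary fact about Young diagrams. The use of odd variables for such a purpose goes back to Kemer~\cite{Ke}, and it is also central to~\cite{D02,Sn}. The vectors then form a faithful lax monoidal functor, and finite Schmidt rank is exactly what is needed to make it strong monoidal.

Our results concern equations between morphisms. We do not treat 2-rigs whose presentations also prescribe colimits. The restriction to characteristic zero cannot be removed (Remark~\ref{rem:sharp}).

\medskip
\noindent\textbf{Organization of the paper.}
Chapter~\ref{cha:bac} fixes our terminology on props, ideals and superalgebras, and introduces affine props. Chapter~\ref{cha:sat} embeds an arbitrary affine domain in a saturated one and studies its functor of vectors. Chapter~\ref{cha:null} introduces finite Schmidt rank and proves the Nullstellensatz, first for props and then for operads. Chapter~\ref{cha:fib} is devoted to fibre functors of bounded rank.

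\chapter{Background}
\label{cha:bac}

In this chapter we recall props and their prime ideals (Section~\ref{sec:props}), and set up the notation for superalgebras (Section~\ref{sec:lines}). This material is standard. In Section~\ref{sec:affine} we define affine props, which take the place of the quotients of polynomial rings.

\section{Props and ideals}
\label{sec:props}

All categories and functors are $\QQ$-linear and all tensor products are bilinear. We write $\cP[A,B]$ for the hom-spaces of a category $\cP$, and $\one$ for the unit of a monoidal category. We suppress associativity and unit isomorphisms, as well as symmetries that only put factors in the order required by a formula. The name of an object is also used for its identity morphism.

\begin{definition}
A \emph{prop} is a small symmetric monoidal category $\cP$ equipped with a set of objects, called \emph{sorts}, such that every object is isomorphic to a tensor product of sorts.
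\end{definition}

Any small symmetric monoidal category becomes a prop if all its objects are taken as sorts. A prop with no sorts is a commutative $\QQ$-algebra.

\begin{example} \label{ex:env}
Let $k$ be a commutative $\QQ$-algebra and $A$ a many-sorted symmetric operad in $k$-modules. The prop $\Env(A)$ has the same sorts as $A$. Its objects are the finite lists of sorts, and its hom-spaces are
\[
\Env(A)[X_1 \ot \cdots \ot X_m , \, Y_1 \ot \cdots \ot Y_l] =
\bigoplus_{\pi} \, \bigotimes_{j=1}^{l} A[(X_i)_{\pi(i) = j} ; Y_j] \, ,
\]
where $\pi$ ranges over the functions $\{1, \ldots, m\} \to \{1, \ldots, l\}$ and the tensor product is over $k$. An $A$-algebra in a $k$-linear symmetric monoidal category is the same thing as a $k$-linear symmetric monoidal functor defined on $\Env(A)$.
\end{example}

An \emph{ideal} of $\cP$ is a family of subspaces of its hom-spaces that is closed under composition and tensor product with arbitrary morphisms. An ideal $\fp$ is \emph{prime} if it does not contain the identity of $\one$ and if $f \ot g \in \fp$ implies $f \in \fp$ or $g \in \fp$. We call $\cP$ a \emph{domain} if its zero ideal is prime. The next lemma is the usual argument of Krull; compare~\cite{Ba}.

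\begin{lemma} \label{thm:krull}
Let $M$ be a set of morphisms of a prop such that every finite tensor product of elements of $M$, including the empty one, is nonzero. Then there is a prime ideal disjoint from $M$.
\end{lemma}

\begin{proof}
We may assume that $M$ is closed under finite tensor products. Let $\fp$ be maximal among the ideals disjoint from $M$. The ideal $(f)$ generated by a morphism $f$ consists of the sums of morphisms $a \circ (f \ot W) \circ b$. Hence the tensor product of an element of $(f)$ and an element of $(g)$ lies in $(f \ot g)$. If $f, g \notin \fp$, then $M$ meets $\fp + (f)$ and $\fp + (g)$. It therefore meets $\fp + (f \ot g)$, and so $f \ot g \notin \fp$.
\end{proof}

\section{Lines and superalgebras}
\label{sec:lines}

For a field $K$ of characteristic zero, $\sVect_K$ denotes the symmetric monoidal category of super vector spaces over $K$, of arbitrary dimension, and even linear maps. By the \emph{dimension} of a superspace we mean the sum of the dimensions of its even and odd parts. If $S$ is finite-dimensional, we write $\eta_S \co \one \to S \ot S^*$ for the coevaluation.

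\begin{definition}
A \emph{superalgebra} of a prop $\cP$ consists of a field $K$ of characteristic zero and a symmetric strong monoidal functor $V \co \cP \to \sVect_K$. Its \emph{kernel} is the ideal of the morphisms $f$ such that $V(f) = 0$.
\end{definition}

The kernel of a superalgebra is a prime ideal. A superalgebra of $\Env(A)$ amounts to a ring homomorphism $k \to K$ together with an $A$-algebra in $\sVect_K$.

Let $\LL$ be the symmetric monoidal category formed by the rational superspaces $\one = \QQ^{1|0}$ and $\Pi = \QQ^{0|1}$. Its objects are called \emph{lines}. For a line $L$ we have $L \ot L \cong \one$, and a permutation $\sigma \in \Sigma_n$ acts on $L^{\ot n}$ by a scalar $\chi_L(\sigma)$, which is $1$ for $L = \one$ and $\mathrm{sgn}(\sigma)$ for $L = \Pi$. We let
\[
e_n^L = \frac{1}{n!} \sum_{\sigma \in \Sigma_n} \chi_L(\sigma) \, \sigma \ \in \ \QQ\Sigma_n \, .
\]
The group algebra $\QQ\Sigma_n$ acts on $W^{\ot n}$ for every object $W$ of a prop. We say that $W$ is \emph{Schur-finite} if this action is not faithful for some $n \geq 1$.

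\begin{lemma} \label{thm:schur}
Let $S$ be a superspace of finite dimension $d$. Then $S$ is Schur-finite. If $d \geq 2n-1$, then $\QQ\Sigma_n$ acts faithfully on $S^{\ot n}$.
\end{lemma}

\begin{proof}
In a homogeneous basis the action is given by rational matrices of size $d^n$, so it is not faithful when $n! > d^{2n}$. If $d \geq 2n-1$, there are $n$ independent vectors of the same parity, and the images of their tensor product under the elements of $\Sigma_n$ are independent.
\end{proof}

\section{Affine props}
\label{sec:affine}

For a prop $\cP$, let $\cP^\pm = \LL \ot \cP$ be the tensor product of linear symmetric monoidal categories. Its objects are written $L \ot W$, where $L$ is a line and $W \in \cP$. The space of morphisms $L \ot W \to L' \ot W'$ is $\cP[W,W']$ if $L = L'$ and is zero otherwise. Thus $\cP$ is a full subcategory of $\cP^\pm$, and $\cP^\pm$ is a domain if $\cP$ is one.

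\begin{definition}
Let $\cP^\pm \to \cQ$ be a strict symmetric monoidal functor that is the identity on objects. A \emph{variable} is a morphism of $\cQ$ of the form $\one \to L \ot X$ or $L \ot X \to \one$, where $L$ is a line and $X$ is either $\one$ or a sort of $\cP$. We say that $\cQ$ is \emph{affine} over $\cP$ if its morphisms are generated, under sums, composition and tensor product, by the image of $\cP^\pm$ and a set of variables. It is of \emph{finite type} if this set can be taken to be finite.
\end{definition}

The functor $\cP^\pm \to \cQ$ is not required to be faithful, so quotients of affine props are affine. The definition is self-dual, since $\LL$ is isomorphic to its opposite. As lines are invertible, a variable $\one \to L \ot X$ is the same thing as a morphism $L \to X$, which we call a \emph{vector}. We regard finite-dimensional rational superspaces as objects of the additive envelope of $\cQ$, and use this envelope without further mention.

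Given $f \co X_1 \ot \cdots \ot X_m \to W$ and vectors $x_i \co L_i \to X_i$, we write $f(x_1, \ldots, x_m)$ for $f \circ (x_1 \ot \cdots \ot x_m)$.

\begin{lemma} \label{thm:normal}
Let $\cQ$ be affine over $\cP$, let $Y, Z \in \cP$ and let $L$ be a line. Every morphism $L \to Y \ot Z$ of $\cQ$ is a finite sum of composites
\[
L \cong L_1 \ot \cdots \ot L_m \ot L' \xrightarrow{\; f(x_1, \ldots, x_m) \ot L' \;} Y \ot Z' \ot L' \xrightarrow{\; Y \ot h \;} Y \ot Z \, .
\]
Here $f \co X_1 \ot \cdots \ot X_m \to Y \ot Z'$ is a morphism of $\cP$, the $X_i$ are sorts, $L'$ is a line, and $x_i \co L_i \to X_i$ and $h$ are morphisms of $\cQ$.
\end{lemma}

\begin{proof}
Consider the morphisms $A \to B$ of the form $(B \ot \varphi) \circ g \circ (v \ot A)$, where $g$ comes from $\cP^\pm$, $v$ is a tensor product of variables with source $\one$, and $\varphi$ is a tensor product of variables with target $\one$. By the interchange law, they are closed under composition and tensor product. They include the generators, and so every morphism of $\cQ$ is a sum of them.

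Take $A = L$ and $B = Y \ot Z$. The morphism $g$ is the tensor product of a morphism $f$ of $\cP$ and a morphism of lines. The factors of $v$ that involve a sort of $\cP$ give the vectors $x_i$. The remaining factors of $v$, the morphism of lines and $\varphi$ involve neither $Y$ nor the inputs of $f$, and together they form $h$.
\end{proof}

\chapter{Saturated domains}
\label{cha:sat}

Throughout this chapter $\cP$ is an arbitrary prop. We show that a vector can be adjoined to an affine domain so as to detect a given morphism (Section~\ref{sec:generic}). Iterating this, we embed every affine domain in a saturated one (Section~\ref{sec:saturation}). In Section~\ref{sec:vectors} we associate to a saturated domain a faithful lax monoidal functor to superspaces, and describe the image of its structure maps.

\section{Generic vectors}
\label{sec:generic}

Let $\cQ$ be affine over $\cP$, let $X$ be a sort of $\cP$, let $L$ be a line and put $U = L \ot X$. We define a category $\cQ\langle x \rangle$ with the same objects as $\cQ$ by
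\[
\cQ\langle x \rangle[A,B] = \bigoplus_{n \geq 0} \cQ[U^{\ot n} \ot A, B]_{\Sigma_n} \, ,
\]
where the subscript denotes coinvariants. The composite of the classes of $g \co U^{\ot n} \ot A \to B$ and $g' \co U^{\ot n'} \ot B \to C$ is the class of $g' \circ (U^{\ot n'} \ot g)$. The tensor product of two classes is the class of the tensor product, with the copies of $U$ moved to the left. The interchange law holds because the order of these copies is immaterial in the coinvariants. Thus $\cQ\langle x \rangle$ is a symmetric monoidal category, and it contains $\cQ$ as its part of degree zero.

The identity of $U$ defines a variable $v \co \one \to U$ of degree one, and the class of $g$ is $g \circ (v^{\ot n} \ot A)$. Hence $\cQ\langle x \rangle$ is affine over $\cP$. We call the vector $x \co L \to X$ corresponding to $v$ the \emph{generic vector}.

\begin{lemma} \label{thm:generic}
Let $g \co X^{\ot n} \ot A \to B$ be a morphism of $\cQ$. Then $g \circ (x^{\ot n} \ot A) = 0$ in $\cQ\langle x \rangle$ if and only if $g \circ (e_n^L \ot A) = 0$ in $\cQ$.
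\end{lemma}

\begin{proof}
The morphism $g \circ (x^{\ot n} \ot A)$ is the class of the composite of $g$ with an isomorphism
\[
(L \ot X)^{\ot n} \ot L^{\ot n} \ot A \cong X^{\ot n} \ot A \, .
\]
This isomorphism carries the action of $\sigma$ on $(L \ot X)^{\ot n}$ to the action of $\chi_L(\sigma) \sigma$ on $X^{\ot n}$. Over $\QQ$, an element has zero class in the coinvariants of a finite group if and only if its average is zero.
\end{proof}

The next lemma shows that one of the two parities can always be used. It is a form of the fact that the group algebra of the infinite symmetric group has just two maximal ideals~\cite{FL}.

\begin{lemma} \label{thm:parity}
Let $f \co X \ot A \to B$ be a morphism such that $f^{\ot n} \neq 0$ for all $n$. Then there is a line $L$ such that $f^{\ot n} \circ (e_n^L \ot A^{\ot n}) \neq 0$ for all $n$.
\end{lemma}

\begin{proof}
Let $J_n$ be the set of all $c \in \QQ\Sigma_n$ such that $f^{\ot n} \circ (c \ot A^{\ot n}) = 0$. It is a proper right ideal. It is also a left ideal, since for $\sigma \in \Sigma_n$ we have
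\[
f^{\ot n} \circ (\sigma c \ot A^{\ot n}) = \sigma \circ f^{\ot n} \circ (c \ot \sigma^{-1}) \, .
\]
Tensoring with $f$ shows that $J_n \subseteq J_{n+1}$.

Suppose that $e_a^{\one} \in J_a$ and $e_b^{\Pi} \in J_b$, and let $n = ab$. Since $J_n$ is proper, it annihilates an irreducible representation of $\Sigma_n$. The Young diagram of this representation has a row of length at least $a$ or a column of length at least $b$. By the branching rule, either its restriction to $\Sigma_a$ contains the trivial representation, or its restriction to $\Sigma_b$ contains the sign representation. So it is not annihilated by both $e_a^{\one}$ and $e_b^{\Pi}$, which is a contradiction.
\end{proof}

\begin{proposition} \label{thm:step}
Let $\cQ$ be an affine domain, $X$ a sort of $\cP$ and $f \co X \ot A \to B$ a nonzero morphism of $\cQ$. Then $\cQ$ is a subcategory of an affine domain in which there is a vector $x \co L \to X$ with $f \circ (x \ot A) \neq 0$.
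\end{proposition}

\begin{proof}
Choose $L$ as in Lemma~\ref{thm:parity} and form $\cQ\langle x \rangle$. Let $M$ consist of $f \circ (x \ot A)$ and the nonzero morphisms of $\cQ$. Up to symmetries, a finite tensor product of elements of $M$ has the form
\[
\big( f^{\ot n} \circ (x^{\ot n} \ot A^{\ot n}) \big) \ot g \, ,
\]
where $g$ is a nonzero morphism of $\cQ$. Since $\cQ$ is a domain, $(f^{\ot n} \circ (e_n^L \ot A^{\ot n})) \ot g \neq 0$, and so the displayed morphism is nonzero by Lemma~\ref{thm:generic}. By Lemma~\ref{thm:krull}, there is a prime ideal $\fp$ of $\cQ\langle x \rangle$ disjoint from $M$. The quotient $\cQ\langle x \rangle / \fp$ has the required properties.
\end{proof}

\section{Saturation}
\label{sec:saturation}

\begin{definition} \label{def:saturated}
An affine domain $\cD$ is \emph{saturated} if the following conditions hold.
\begin{enumerate}[(i)]
\item For every nonzero $f \co W \ot A \to B$ there are a line $L$ and a morphism $a \co L \to W$ such that $f \circ (a \ot A) \neq 0$.
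\item For every nonzero $f \co A \to W \ot B$ there are a line $L$ and a morphism $b \co W \to L$ such that $(b \ot B) \circ f \neq 0$.
\item The ring $\cD[\one, \one]$ is a field.
\end{enumerate}
\end{definition}

\begin{proposition} \label{thm:saturation}
Every affine domain $\cQ$ is a subcategory of a saturated affine domain $\cD$. If $\cQ$ is countable, then $\cD$ can be chosen to be countable.
\end{proposition}

\begin{proof}
Conditions (i) and (ii) are trivial when $W$ is a line. If they hold for $W$ and $W'$, then they hold for $W \ot W'$. It therefore suffices to obtain them when $W$ is a sort of $\cP$.

The union of a chain of affine domains is an affine domain. Well-order the instances of (i) and (ii) in $\cQ$ in which $W$ is a sort, and satisfy them in turn by Proposition~\ref{thm:step} and its dual, taking unions at limit stages. Repeat the whole procedure $\omega$ times. The union $\cD_0$ is an affine domain satisfying (i) and (ii).

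The commutative ring $R = \cD_0[\one,\one]$ acts on the hom-spaces by tensor product. Since $\cD_0$ is a domain, $R$ is an integral domain and the hom-spaces are torsion-free. Let $\cD$ be obtained by tensoring them over $R$ with the field of fractions of $R$. Every morphism of $\cD$ is a nonzero scalar multiple of a morphism of $\cD_0$, so $\cD$ is a domain that contains $\cD_0$ and satisfies (i)--(iii). It is affine because scalars are variables. Each step of the construction preserves countability.
\end{proof}

\section{The functor of vectors}
\label{sec:vectors}

Let $\cD$ be a saturated affine domain and $K = \cD[\one,\one]$. If $\theta$ is a morphism $\one \to \Pi$ or $\Pi \to \one$, then naturality of the symmetry gives $\theta \ot \theta = - \theta \ot \theta$, and so $\theta = 0$. Hence a nonzero morphism between lines is invertible, and the finite sums of lines form a copy of the symmetric monoidal category of finite-dimensional superspaces over $K$.

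We define the \emph{functor of vectors} $V \co \cD \to \sVect_K$ by letting $V(W)$ have even part $\cD[\one, W]$ and odd part $\cD[\Pi, W]$. Then $V(\one) = K$, and for every finite-dimensional superspace $S$ there is a natural bijection
\begin{equation} \label{equ:adj}
\sVect_K[S, V(W)] \cong \cD[S, W] \, .
\end{equation}
Finite-dimensional subspaces $S \subseteq V(Y)$ and $S' \subseteq V(Z)$ correspond to morphisms $y \co S \to Y$ and $z \co S' \to Z$, and $y \ot z$ corresponds in turn to a map $S \ot S' \to V(Y \ot Z)$. These maps are compatible with inclusions, and so define a natural map
\[
\kappa_{Y,Z} \co V(Y) \ot V(Z) \to V(Y \ot Z) \, .
\]

\begin{proposition} \label{thm:lax}
The functor $V$ is faithful. The maps $\kappa_{Y,Z}$ are injective and make it symmetric lax monoidal.
\end{proposition}

\begin{proof}
Faithfulness is condition (i) of Definition~\ref{def:saturated} for $A = \one$. The associativity, unit and symmetry axioms can be tested on finite-dimensional subspaces, where by~\eqref{equ:adj} they express the naturality of the corresponding constraints of $\cD$.

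Let $y \co S \to Y$ correspond to a finite-dimensional subspace of $V(Y)$. By condition (ii), the homogeneous linear forms $b \circ y$, for $b \co Y \to L$, have no nonzero homogeneous vector in their common kernel. They therefore span $S^*$, and so $y$ is a split monomorphism. The same holds for $z \co S' \to Z$, and hence for $y \ot z$. Thus $\kappa_{Y,Z}$ is injective on $S \ot S'$.
\end{proof}

In order to describe the image of $\kappa_{Y,Z}$, we use the following notions. They make sense in any nonzero affine prop, and also in $\sVect_K$.

\begin{definition}
A \emph{tensor} is a morphism $t \co L \to Y \ot Z$, where $L$ is a line and the factors $Y$ and $Z$ are specified.
\begin{enumerate}[(i)]
\item The \emph{rank} of $t$ is the supremum of the dimensions of the finite sums of lines $S$ for which there exist $\Phi \co Y \to S$ and $\Psi \co Z \to S^* \ot L$ with $(\Phi \ot \Psi) \circ t = \eta_S \ot L$.
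\item For $c \in \QQ\Sigma_n$, we let
\[
t_c = (c \ot Z^{\ot n}) \circ t^{\ot n} \co L^{\ot n} \to Y^{\ot n} \ot Z^{\ot n} \, .
\]
We say that $t$ is \emph{Schur-finite} if $t_c = 0$ for some $n \geq 1$ and some nonzero $c \in \QQ\Sigma_n$.
\end{enumerate}
\end{definition}

In $\sVect_K$ the rank of a tensor is its rank as a matrix, and it is always finite.

\begin{lemma} \label{thm:rank}
Let $t \co L \to Y \ot Z$ be a tensor in a nonzero affine prop or in $\sVect_K$.
\begin{enumerate}[(i)]
\item If $t_c = 0$ for a nonzero $c \in \QQ\Sigma_n$, then $t$ has rank at most $2n-2$.
\item If $t$ factors through $y \ot Z$, where $y \co S \to Y$ and $S$ is a finite sum of lines, then $t$ is Schur-finite. In particular, every tensor in $\sVect_K$ is Schur-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $(\Phi \ot \Psi) \circ t = \eta_S \ot L$. Composing $t_c$ with $\Phi^{\ot n} \ot \Psi^{\ot n}$, we obtain $(\eta_S)_c = 0$. This means that $c$ acts as zero on $S^{\ot n}$, and Lemma~\ref{thm:schur} gives the bound. For (ii), the same lemma provides a nonzero $c$ acting as zero on $S^{\ot n}$. Then $c \circ y^{\ot n} = y^{\ot n} \circ c = 0$, and so $t_c = 0$.
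\end{proof}

\begin{proposition} \label{thm:image}
For a tensor $t \co L \to Y \ot Z$ in a saturated affine domain, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $t$ lies in the image of $\kappa_{Y,Z}$,
\item $t$ is Schur-finite,
\item $t$ has finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (i) says that $t$ factors through $y \ot z$ for some $y \co S \to Y$ and $z \co S' \to Z$, with $S$ and $S'$ finite-dimensional. By Lemma~\ref{thm:rank}, (i) implies (ii) and (ii) implies (iii).

Assume (iii). Replacing $t$ by $t \ot L$ and $Z$ by $Z \ot L$, we may suppose that $L = \one$. Choose $S$, $\Phi$ and $\Psi$ with $(\Phi \ot \Psi) \circ t = \eta_S$ and $S$ of the largest possible dimension. By duality, there are unique morphisms $y \co S \to Y$ and $z \co S^* \to Z$ such that
\begin{equation} \label{equ:mates}
(Y \ot \Psi) \circ t = (y \ot S^*) \circ \eta_S \, , \qquad (\Phi \ot Z) \circ t = (S \ot z) \circ \eta_S \, .
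\end{equation}
It follows that $\Phi y$ and $\Psi z$ are identities. Hence $t' = t - (y \ot z) \circ \eta_S$ satisfies
\begin{equation} \label{equ:rest}
(\Phi \ot Z) \circ t' = 0 \, , \qquad (Y \ot \Psi) \circ t' = 0 \, .
\end{equation}
It suffices to show that $t' = 0$.

Suppose otherwise. Two applications of condition (ii) of Definition~\ref{def:saturated} give morphisms $\varphi \co Y \to N$ and $\psi \co Z \to N'$, where $N$ and $N'$ are lines, such that $(\varphi \ot \psi) \circ t' \neq 0$. This is a morphism between lines, and so it is invertible. We may therefore take $N' = N^*$ and $(\varphi \ot \psi) \circ t' = \eta_N$. By~\eqref{equ:rest}, this equation persists if we replace $\varphi$ by $\varphi - \varphi y \Phi$ and $\psi$ by $\psi - \psi z \Psi$. After this replacement, $\varphi y = 0$ and $\psi z = 0$. Using~\eqref{equ:mates}, we find
\[
(\varphi \ot \Psi) \circ t = 0 \, , \qquad (\Phi \ot \psi) \circ t = 0 \, , \qquad (\varphi \ot \psi) \circ t = \eta_N \, .
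\]
Thus the morphisms $(\Phi, \varphi)$ and $(\Psi, \psi)$ send $t$ to $\eta_{S \oplus N}$, contrary to the choice of $S$.
\end{proof}

\chapter{The Nullstellensatz}
\label{cha:null}

We now introduce finite Schmidt rank (Section~\ref{sec:schmidt}) and prove that it is necessary and sufficient for the Nullstellensatz (Section~\ref{sec:nullprops}). In Section~\ref{sec:nulloperads} we apply this to operads.

\section{Finite Schmidt rank}
\label{sec:schmidt}

By an \emph{operation} of a prop $\cP$ we mean a morphism $f \co X_1 \ot \cdots \ot X_m \to Y \ot Z$, where $m \geq 0$, the $X_i$ are specified sorts, and $Y$ and $Z$ are specified objects. We regard $f^{\ot n}$ as a morphism $X_1^{\ot n} \ot \cdots \ot X_m^{\ot n} \to Y^{\ot n} \ot Z^{\ot n}$.

\begin{definition} \label{def:schmidt}
An operation $f$ has \emph{finite Schmidt rank} if for all lines $L_1, \ldots, L_m$ there are $n \geq 1$ and a nonzero $c \in \QQ\Sigma_n$ such that
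\begin{equation} \label{equ:schmidt}
(c \ot Z^{\ot n}) \circ f^{\ot n} \circ (e_n^{L_1} \ot \cdots \ot e_n^{L_m}) = 0 \, .
\end{equation}
A prop has \emph{finite Schmidt rank} if all its operations do.
\end{definition}

The name refers to the Schmidt decomposition of a vector in a tensor product of two spaces.

\begin{lemma} \label{thm:test}
Let $f$ be an operation of $\cP$.
\begin{enumerate}[(i)]
\item Suppose that $f$ has finite Schmidt rank. Then there is an integer $r$ such that, in every nonzero affine prop and in every superalgebra, all the tensors $f(x_1, \ldots, x_m)$ are Schur-finite and have rank at most $r$.
\item Suppose that $f$ does not have finite Schmidt rank. Then there is an affine domain of finite type containing vectors $x_i$ such that $f(x_1, \ldots, x_m)$ is not Schur-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $x \co L \to X$ we have $\sigma \circ x^{\ot n} = \chi_L(\sigma) \, x^{\ot n}$, and so $e_n^L \circ x^{\ot n} = x^{\ot n}$. Hence~\eqref{equ:schmidt} implies that $f(x_1, \ldots, x_m)_c = 0$ for all vectors $x_i \co L_i \to X_i$. There are finitely many choices of the lines $L_i$, so part (i) follows from Lemma~\ref{thm:rank}.

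For part (ii), choose lines $L_i$ for which~\eqref{equ:schmidt} fails for every nonzero $c$. Adjoin to $\cP^\pm$ generic vectors $x_i \co L_i \to X_i$, one after the other, and let $t = f(x_1, \ldots, x_m)$. Applying Lemma~\ref{thm:generic} to each $x_i$, we see that $t_c \neq 0$ for every nonzero $c$. Up to symmetries, $t_c \ot t_{c'}$ is $t_{c''}$, where $c''$ is the image of $c \ot c'$ under the injection $\QQ\Sigma_n \ot \QQ\Sigma_{n'} \to \QQ\Sigma_{n+n'}$. By Lemma~\ref{thm:krull}, there is a prime ideal containing none of the $t_c$ with $c \neq 0$. The quotient by this ideal is the required domain.
\end{proof}

\begin{proposition} \label{thm:sums}
In any prop, a finite sum of operations of finite Schmidt rank has finite Schmidt rank.
\end{proposition}

\begin{proof}
Suppose that $f = \sum_j f_j$, where the $f_j$ have finite Schmidt rank and $f$ does not. By Lemma~\ref{thm:test} and Proposition~\ref{thm:saturation}, there are vectors $x_i$ in a saturated affine domain such that the tensors $f_j(x_1, \ldots, x_m)$ are Schur-finite and their sum is not. This contradicts Proposition~\ref{thm:image}, since the image of $\kappa_{Y,Z}$ is a subspace.
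\end{proof}

The following lemma is the source of all our examples. For a set of indices $I$, we write $X_I$ for the tensor product of the $X_i$ with $i \in I$.

\begin{lemma} \label{thm:cut}
Let $\{1, \ldots, m\}$ be the disjoint union of $I$, $N$ and $J$, and suppose that
\[
f = (g \ot h) \circ (X_I \ot u \ot X_J) \, ,
\]
where $u \co X_N \to G \ot H$, $g \co X_I \ot G \to Y$ and $h \co H \ot X_J \to Z$. If the object $G$ is Schur-finite, then $f$ has finite Schmidt rank.
\end{lemma}

\begin{proof}
Let $\sum_\sigma a_\sigma \sigma$ be a nonzero element of $\QQ\Sigma_n$ acting as zero on $G^{\ot n}$. Given lines $L_i$, put $\chi = \prod_{i \in I} \chi_{L_i}$ and $e = \bigotimes_{i \in I} e_n^{L_i}$. By naturality of the symmetry,
\[
\sigma \circ g^{\ot n} \circ (e \ot G^{\ot n}) = \chi(\sigma) \, g^{\ot n} \circ (e \ot \sigma) \, .
\]
Hence $c = \sum_\sigma a_\sigma \chi(\sigma) \sigma$ satisfies $c \circ g^{\ot n} \circ (e \ot G^{\ot n}) = 0$, which implies~\eqref{equ:schmidt}.
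\end{proof}

\begin{example} \label{ex:split}
Lines are Schur-finite. Taking $G = H = \one$ and $N = \emptyset$, we see that a tensor product of morphisms $X_I \to Y$ and $X_J \to Z$ has finite Schmidt rank. At the other extreme, taking $u = f$, we see that $f$ has finite Schmidt rank whenever $Y$ is Schur-finite.
\end{example}

\section{The Nullstellensatz for props}
\label{sec:nullprops}

We come to our first main result.

\begin{theorem} \label{thm:main}
For a prop $\cP$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cP$ has finite Schmidt rank,
\item every affine domain over $\cP$ has a faithful superalgebra,
\item every affine domain of finite type over $\cP$ has a faithful superalgebra,
\item every nonzero affine prop over $\cP$ has a superalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and let $\cQ$ be an affine domain. By Proposition~\ref{thm:saturation}, it is a subcategory of a saturated affine domain $\cD$. Let $V$ be the functor of vectors of $\cD$. By Proposition~\ref{thm:lax}, condition (ii) will follow if all the maps $\kappa_{Y,Z}$ are surjective.

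Since lines are invertible, $\kappa_{L,W}$ is invertible for every line $L$ and every object $W$. By the associativity and symmetry axioms, it therefore suffices to consider $Y, Z \in \cP$. By Lemma~\ref{thm:normal}, the superspace $V(Y \ot Z)$ is spanned by tensors of the form
\[
(Y \ot h) \circ (f(x_1, \ldots, x_m) \ot L') \, ,
\]
where $f$ is an operation of $\cP$. The tensor $f(x_1, \ldots, x_m)$ is Schur-finite by Lemma~\ref{thm:test}. An element $c$ that witnesses this acts only on the copies of $Y$, and so it also shows that the displayed tensor is Schur-finite. By Proposition~\ref{thm:image}, this tensor lies in the image of $\kappa_{Y,Z}$. This proves (ii).

Clearly, (ii) implies (iii). It also implies (iv), since a nonzero prop has a prime ideal by Lemma~\ref{thm:krull}.

Finally, suppose that (i) fails. By Lemma~\ref{thm:test}, some affine domain $\cQ$ of finite type contains a tensor $t$ that is not Schur-finite. Since all tensors in $\sVect_K$ are Schur-finite, $\cQ$ has no faithful superalgebra, and so (iii) fails. Embed $\cQ$ in a saturated affine domain $\cD$. By Proposition~\ref{thm:image}, $t$ has infinite rank in $\cD$. Any superalgebra of $\cD$ sends lines to one-dimensional superspaces and coevaluations to nondegenerate tensors, so it would send $t$ to a tensor of infinite rank. There is no such tensor in $\sVect_K$. Hence $\cD$ has no superalgebra, and (iv) fails.
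\end{proof}

\begin{corollary} \label{thm:radical}
Let $\cP$ be a prop of finite Schmidt rank.
\begin{enumerate}[(i)]
\item Every prime ideal of $\cP$ is the kernel of a superalgebra.
\item Let $\fa$ be an ideal. A morphism $f$ vanishes in every superalgebra in which $\fa$ vanishes if and only if $f^{\ot n} \in \fa$ for some $n \geq 1$.
\item Suppose that $\cP$ is linear over an uncountable algebraically closed field $k$, and has countably many objects and hom-spaces of countable dimension. Then in~(ii) it suffices to consider $k$-linear superalgebras with values in $\sVect_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:main} to the affine domain $(\cP/\fp)^\pm$. In (ii), the condition is sufficient because kernels are prime. Conversely, if no power of $f$ lies in $\fa$, then Lemma~\ref{thm:krull}, applied to $\cP/\fa$, gives a prime ideal containing $\fa$ but not $f$, and we use (i).

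For (iii), we may replace $\cP$ by $\cP/\fa$ and suppose that no power of $f$ is zero. Choose bases of the hom-spaces. Let $k_0 \subseteq k$ be a countable subfield containing the coordinates of $f$ and all the structure constants of $\cP$. The $k_0$-spans of the bases form a countable prop $\cP_0$ of finite Schmidt rank, and $\cP = \cP_0 \ot_{k_0} k$. By (ii), there is a superalgebra $V \co \cP_0 \to \sVect_K$ with $V(f) \neq 0$. Its action on $\cP_0[\one,\one]$ makes $K$ an extension of $k_0$, and the construction gives a countable $K$ by Proposition~\ref{thm:saturation}. Hence $K$ embeds in $k$ over $k_0$, and extension of scalars gives the required superalgebra of $\cP$.
\end{proof}

\section{The Nullstellensatz for operads}
\label{sec:nulloperads}

\begin{theorem} \label{thm:operads}
Let $A$ be an operad in modules over a commutative $\QQ$-algebra. Then $\Env(A)$ has finite Schmidt rank. Consequently:
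\begin{enumerate}[(i)]
\item the prime ideals of $\Env(A)$ are exactly the ideals of equations of $A$-algebras in super vector spaces over fields,
\item for an ideal $\fa$ of $\Env(A)$, an equation $f$ holds in all such algebras satisfying $\fa$ if and only if $f^{\ot n} \in \fa$ for some $n \geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the formula of Example~\ref{ex:env}, each function $\pi$ assigns every input to exactly one output. Hence every operation of $\Env(A)$ is a finite sum of tensor products of morphisms $X_I \to Y$ and $X_J \to Z$. It has finite Schmidt rank by Example~\ref{ex:split} and Proposition~\ref{thm:sums}. The remaining claims follow from Corollary~\ref{thm:radical}.
\end{proof}

\begin{remark}
The linear presheaves on $\Env(A)/\fa$, with the convolution tensor product, form the 2-rig that classifies the $A$-algebras satisfying $\fa$. Theorem~\ref{thm:operads} says that this 2-rig has enough points in super vector spaces to detect all equations up to nilpotence. Thus, an equation that has been verified for superalgebras over fields holds, after passing to a tensor power, in every 2-rig. Likewise, an $A$-algebra in any symmetric tensor category of characteristic zero has a prime ideal of equations, and so satisfies exactly the same equations as some superalgebra over a field. This is so even when the tensor category has no fibre functor.
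\end{remark}

\begin{proposition} \label{thm:signature}
The free prop on a set of sorts and a set of generating morphisms satisfies the conditions of Theorem~\ref{thm:main} if and only if every generator has at most one output.
\end{proposition}

\begin{proof}
Suppose that every generator has at most one output. Then every wire of a string diagram leads to at most one output of the diagram. Hence a diagram with target $Y \ot Z$ is the tensor product of the part that leads to $Y$ and the rest, and we conclude as in Theorem~\ref{thm:operads}.

Now let $f$ be a generator with at least two outputs. Let $Y$ be the first output and $Z$ the tensor product of the others. For $d \geq 1$, interpret each sort as the even space $\QQ^d$, with basis $b_1, \ldots, b_d$, and interpret $f$ so that
\[
f(b_1, \ldots, b_1) = \sum_{i=1}^d b_i \ot \cdots \ot b_i \, .
\]
This tensor has rank $d$. Since $d$ is arbitrary, Lemma~\ref{thm:test} shows that $f$ does not have finite Schmidt rank.
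\end{proof}

\begin{remark} \label{rem:sharp}
In each of the following examples $A$ has a single sort $X$, and no tensor power of the identity of $X$ lies in $\fa$.
\begin{enumerate}[(i)]
\item Odd vectors are needed in Theorem~\ref{thm:operads}. Let $A$ be the trivial operad and let $\fa$ be generated by $e_2^{\one}$. The odd line satisfies $\fa$, but no nonzero even space does.
\item Infinite dimension is needed. Let $A$ have only unary operations, forming the Weyl algebra, and let $\fa = 0$. Every finite-dimensional $A$-superalgebra is zero.
\item Characteristic zero is needed. Over a field of characteristic $5$, let $A$ be the trivial operad and let $\fa$ be generated by $e_4^{\one}$ and $e_3^{\Pi}$. No nonzero superspace satisfies $\fa$. However, the Verlinde category $\mathrm{Ver}_5$ has a simple object whose fourth symmetric power and third exterior power vanish~\cite{Os}.
\end{enumerate}
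\end{remark}

\chapter{Fibre functors of bounded rank}
\label{cha:fib}

Theorem~\ref{thm:main} refers to all the affine props over $\cP$. In this chapter we give a characterization of finite Schmidt rank, for a domain, that refers to a single fibre functor. Section~\ref{sec:multilinear} shows that a multilinear map of bounded rank splits in the same way as an operation in the prop of an operad. Section~\ref{sec:fibre} contains our second main result.

\section{Multilinear maps of bounded rank}
\label{sec:multilinear}

For $m = 1$ the next lemma goes back to Flanders~\cite{Fl}. The method of differentiating a rational decomposition is taken from work on the partition rank of tensors, see~\cite{CM}.

\begin{lemma} \label{thm:flanders}
Let $E_1, \ldots, E_m, Y, Z$ be vector spaces over an infinite field $K$, and let $f \co E_1 \times \cdots \times E_m \to Y \ot Z$ be a multilinear map whose values have bounded rank. Then $f$ is a finite sum of maps of the form
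\[
(x_1, \ldots, x_m) \mapsto g\big((x_i)_{i \in I}\big) \ot h\big((x_j)_{j \in J}\big) \, ,
\]
where $I$ and $J$ are complementary subsets of $\{1, \ldots, m\}$ and $g$, $h$ are multilinear.
\end{lemma}

\begin{proof}
Choose $a = (a_1, \ldots, a_m)$ such that the rank $r$ of $f(a)$ is maximal. Then $f(a)$ is a nondegenerate element of $Y_0 \ot Z_0$, for subspaces $Y_0$ and $Z_0$ of dimension $r$. Choose complements $Y_1$ and $Z_1$, and bases of all four spaces. Write $f_{pq}$ for the component of $f$ in $Y_p \ot Z_q$, regarded as a matrix. Expansion in the finite bases of $Y_0$ and $Z_0$ shows that $f_{00}$, $f_{01}$ and $f_{10}$ have the required form, with $I$ or $J$ empty.

To treat $f_{11}$, fix $x = (x_1, \ldots, x_m)$ and evaluate $f$ at $(a_1 + s_1 x_1, \ldots, a_m + s_m x_m)$, where the $s_i$ are indeterminates. The minors of size $r+1$ vanish for all values of the $s_i$ in $K$, and hence identically. The block $f_{00}$ is invertible over $K[[s_1, \ldots, s_m]]$. Therefore
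\[
f_{11} = (f_{10} f_{00}^{-1}) \, f_{01}
\]
over this ring. The coefficient of $s_1 \cdots s_m$ on the left-hand side is $f_{11}(x)$.

For a subset $I$, put $s_I = \prod_{i \in I} s_i$. The coefficient of $s_I$ in any block $f_{pq}$ is a multilinear function of $(x_i)_{i \in I}$ alone. Expanding $f_{00}^{-1}$ as a geometric series, we see that the same holds for $f_{10} f_{00}^{-1}$. The coefficient of $s_1 \cdots s_m$ on the right-hand side is the sum, over complementary $I$ and $J$, of the coefficient of $s_I$ in $f_{10} f_{00}^{-1}$ times the coefficient of $s_J$ in $f_{01}$. Each summand is the product of a matrix with $r$ columns and a matrix with $r$ rows, and so is a sum of $r$ maps of the required form.
\end{proof}

\section{Existence of fibre functors}
\label{sec:fibre}

\begin{definition}
A superalgebra $V$ of $\cP$ has \emph{bounded rank} if, for every operation $f$, the ranks of the tensors $V(f)(x_1, \ldots, x_m)$ are bounded as the $x_i$ range over the homogeneous vectors of the $V(X_i)$.
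\end{definition}

\begin{theorem} \label{thm:fibre}
A prop has a faithful superalgebra of bounded rank if and only if it is a domain and has finite Schmidt rank.
\end{theorem}

\begin{proof}
A domain of finite Schmidt rank has a faithful superalgebra by Corollary~\ref{thm:radical}, and this superalgebra has bounded rank by Lemma~\ref{thm:test}.

Conversely, let $V \co \cP \to \sVect_K$ be faithful and of bounded rank. Then $\cP$ is a domain. Let $\cE$ be the prop with the same objects and sorts as $\cP$ whose morphisms $A \to B$ are all the even linear maps $V(A) \to V(B)$. Since $\cP$ is a subcategory of $\cE$, it suffices to show that $V(f)$ has finite Schmidt rank in $\cE$ for every operation $f$ of $\cP$.

Decompose $V(f)$ into its finitely many components, according to the parities of the inputs and of the two outputs. Each component has bounded rank, and so Lemma~\ref{thm:flanders} writes it as a finite sum of products of multilinear maps $g$ and $h$. Extend $g$ and $h$ by zero to inputs of the other parities. They are then homogeneous, and they have the same parity because $V(f)$ is even. Let $L$ be the line of that parity. We can regard them as even maps
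\[
g \co V(X_I) \ot L \to V(Y) \, , \qquad h \co L \ot V(X_J) \to V(Z) \, .
\]
The Koszul signs are constant on each component. Hence, up to sign, the corresponding summand of $V(f)$ is $(g \ot h) \circ (V(X_I) \ot u \ot V(X_J))$, where $u \co \one \to L \ot L$ is an isomorphism. The calculation of Lemma~\ref{thm:cut}, carried out in $\sVect_K$, shows that this summand has finite Schmidt rank. By Proposition~\ref{thm:sums}, so does $V(f)$.
\end{proof}

\begin{remark}
Let $\cP$ be a symmetric tensor category of characteristic zero, so that $\cP$ is abelian and rigid and $\cP[\one,\one]$ is a field. Take all objects as sorts. Then $\cP$ is a domain, since the image of $f \ot g$ is the tensor product of the images. If every object is Schur-finite, then $\cP$ has finite Schmidt rank by Example~\ref{ex:split}, and so Theorem~\ref{thm:fibre} gives a faithful symmetric monoidal functor $\cP \to \sVect_K$. Its values are finite-dimensional by rigidity, and it is exact because a faithful linear monoidal functor between tensor categories is exact~\cite[Theorem~2.4.1]{CEOP}. This is Deligne's fibre functor~\cite{D02}, over an extension field. In Theorem~\ref{thm:fibre} the growth condition on objects is replaced by a rank condition on operations, which is satisfied both by the categories considered by Deligne and by all operads.
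\end{remark}

\end{document}
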